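\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ii{\mathrm{i}}
\def\calS{\mathcal{S}}
\def\calF{\mathcal{F}}
\def\calL{\mathcal{L}}
\def\bc{\mathbf{c}}
\def\mulo{\underline{\mu}}
\def\muup{\overline{\mu}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\theoremstyle{remark}\newtheorem{example}{Example}

\begin{document}

\title{The exact exponential growth of condition numbers in isogeometric analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exponential rate at which isogeometric mass and stiffness matrices become ill-conditioned as the degree $p$ grows, for maximally smooth B-splines on open uniform knot sequences. With $N$ elements in each of $d$ directions, the condition number of the mass matrix is $\Gamma(N/p)^{dp+o(p)}$, uniformly in $N$. The function $\Gamma$ is explicit and decreases from $4$ to $2.8699\ldots$\,. Earlier estimates placed the base for fine meshes between $\pi^2/4$ and $4$. The value $e$, conjectured in [J.\ Sci.\ Comput.\ 83:18, 2020], turns out to be too small.
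\end{abstract}

\section{Introduction}
Raising the degree and the smoothness together is the distinctive refinement strategy of isogeometric analysis \cite{Cottrell:2009}. Its price is that the Galerkin matrices become exponentially ill-conditioned. In this paper we find the exact rate of this growth in the standard setting: tensor-product B-splines of degree $p$ and smoothness $C^{p-1}$ on open uniform knot sequences, with $N=1/h$ elements in each of $d$ directions.

Let $\kappa$ be the spectral condition number, $M_d$ the mass matrix, and $A_d$ the stiffness matrix of the Dirichlet Laplacian. We prove that, as $p\to\infty$ and uniformly in $N$,
\begin{equation*}
\kappa(M_d)=\Gamma(N/p)^{dp}\,e^{o(p)},\qquad
\kappa(A_d)=\max\bigl\{N^2,\Gamma(N/p)^{dp}\bigr\}\,e^{o(p)}
\end{equation*}
(see Theorems~\ref{thm:mass} and~\ref{thm:multi}). Here $\Gamma$ is an explicit, continuous and nonincreasing function on $[0,\infty]$, with $\Gamma(0)=4$ and $\Gamma(\infty)=2.8699\ldots$\,.

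The known upper bounds come from the stability of the B-spline basis on arbitrary knots. The estimate of Scherer and Shadrin \cite{Scherer:1999} gives $\kappa(M_d)\leq4^{dp}$ up to a power of $p$; see \cite{Gahalaut:2014}. Its algebraic factor has recently been reduced \cite{Zhong:2026}. However, no estimate valid for all knots can lower the base, because the Bernstein basis attains it \cite{Lyche:1978}. The known lower bound for fine meshes is $(\pi^2/4)^{dp}$. It goes back to the analysis of cardinal splines in \cite{deBoor:1976a}, and it can be read off from the symbol of the Toeplitz part of the matrices \cite{Garoni:2014}.

In view of this gap, Gervasio, Ded\`e, Chanon and Quarteroni \cite{Gervasio:2020} carried out extensive computations and conjectured that
\begin{equation}\label{eq:conj}
\kappa(M_d)\sim\begin{cases}
e^{dp}, & h\leq 1/p,\\
(e/4)^{d/h}\,4^{dp}\,(hp)^{-d/2}, & h>1/p,
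\end{cases}
\end{equation}
with the same exponential factors for $A_d$ as long as they dominate $h^{-2}$. To our knowledge, the true rate has not been determined before. Our results show that \eqref{eq:conj} is too small by an exponential factor whenever $hp$ stays bounded (see Section~\ref{sec:comparison}).

The proof has three steps. Total positivity reduces the smallest eigenvalue of the mass matrix to the norms of the functionals that measure the jumps of the $p$th derivative. Repeated integration turns these norms into an interpolation problem with Hermite conditions at both ends. Division by $\sin\pi x$ then removes the knots, and leaves an extremal problem for entire functions with the weight $(\pi+|t|)^p$, which we solve to exponential order.

Section~\ref{sec:jumps} contains the first two steps. In Section~\ref{sec:potential} we introduce the potential associated with the weight and define $\Gamma$. Matching lower and upper bounds for the jump functionals are derived in Section~\ref{sec:estimates}. They are applied to the mass and stiffness matrices in Section~\ref{sec:cond}, and we close in Section~\ref{sec:conclusion} with the questions that remain.

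\section{Spline spaces and jump functionals}\label{sec:jumps}
Condition numbers do not change when the domain is scaled, so we work on $[0,N]$ with elements of unit length. For $p\geq2$ and $N\geq1$, set $n:=N+p$ and
\begin{equation*}
t_j:=\min\{\max\{j-p-1,0\},N\},\quad j=1,\ldots,n+p+1.
\end{equation*}
Let $B_j$, $j=1,\ldots,n$, be the B-spline with knots $t_j,\ldots,t_{j+p+1}$, normalized so that $\sum_jB_j=1$, and let $\calS$ be their span. We refer to \cite{deBoor:2001} for the basic properties of B-splines. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $|\bc|$ for the Euclidean norm of a vector. The letter $C$ stands for positive constants that are independent of $p$ and $N$.

The mass matrix is $M:=((B_i,B_j))_{i,j=1}^n$, and we denote its smallest eigenvalue by $\lambda_{p,N}$. The row sums of $M$ are at most $1$, and they add up to $N$. Hence, its largest eigenvalue lies between $N/n\geq1/(p+1)$ and $1$, so that
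\begin{equation}\label{eq:kappa}
(p+1)^{-1}\lambda_{p,N}^{-1}\leq\kappa(M)\leq\lambda_{p,N}^{-1}.
\end{equation}

For $N\geq2$ and an integer $1\leq\ell\leq N/2$, we consider the jump functional
\begin{equation*}
J_\ell s:=\partial^ps(\ell+)-\partial^ps(\ell-),\quad s\in\calS.
\end{equation*}
Let $\calF_\ell$ be the set of real functions $F\in H^{p+1}(\RR)$ that are supported in $[0,N]$, equal $1$ at $\ell$, and vanish at all other integers. The next lemma rests on the fact that orthogonality to polynomials forces an iterated integral to satisfy Hermite conditions at the far end of the interval. This is a classical device; see \cite{deBoor:1976a} for its use with dual functionals, \cite{Sande:2022} for Ritz-type projectors, and \cite{Yang:2026} for the orthogonal complement of $\calS$.

\begin{lemma}\label{lem:dual}
For every $F\in\calF_\ell$ we have
\begin{equation}\label{eq:dual}
J_\ell s=(-1)^{p+1}(\partial^{p+1}F,s),\quad\forall s\in\calS.
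\end{equation}
Moreover, there exists $F\in\calF_\ell$ such that $\partial^{p+1}F$, restricted to $[0,N]$, belongs to $\calS$.
\end{lemma}
\begin{proof}
Integrating by parts $p$ times gives $(\partial^{p+1}F,s)=(-1)^p(\partial F,\partial^ps)$. Since $\partial^ps$ is constant on each element, summation by parts gives \eqref{eq:dual}. Now let $g\in\calS$ be the Riesz representer of $J_\ell$, and set
\begin{equation*}
F(x):=\frac{(-1)^{p+1}}{p!}\int_0^N(x-y)_+^p\,g(y)\,dy.
\end{equation*}
This function vanishes for $x\leq0$. It also vanishes for $x\geq N$, because $g$ is orthogonal to all polynomials of degree $p$. For an interior knot $x$, the function $(x-\cdot)_+^p/p!$ belongs to $\calS$, and its only jump is $(-1)^{p+1}$, at $x$. Thus $F\in\calF_\ell$, and $\partial^{p+1}F=(-1)^{p+1}g$ on $[0,N]$.
\end{proof}

The jumps of the B-splines are controlled by the numbers
\begin{equation*}
\Pi_\ell:=\prod_{q=1}^{p+1}\min\{\lceil q/2\rceil,\ell\},\qquad
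\theta_{p,N}:=2\left(1+\frac1{\lfloor N/2\rfloor}\right)^{p+1}.
\end{equation*}

\begin{lemma}\label{lem:jumps}
The jump $J_\ell B_j$ is nonzero only for $\ell\leq j\leq\ell+p+1$. In this range it has the sign $(-1)^{p+1+j-\ell}$, and $|J_\ell B_j|\leq(p+1)!/\Pi_\ell$. If the midpoint of the support of $B_j$ is at most $N/2$, then there exists $\ell\leq N/2$ such that $|J_\ell B_j|\geq p!/(\theta_{p,N}\Pi_\ell)$.
\end{lemma}
\begin{proof}
Let $[u,v]$ be the support of $B_j$, so that $1\leq v-u\leq p+1$. The integer $\ell$ is a knot of $B_j$ exactly for the stated values of $j$. The divided difference formula for $B_j$ then gives
\begin{equation*}
J_\ell B_j=(-1)^{p+1+j-\ell}\,\frac{p!\,(v-u)}{D},
\end{equation*}
where $D$ is the product of the distances from $\ell$ to the other $p+1$ knots of $B_j$. Each distance below $\ell$ occurs at most twice, so $D\geq\Pi_\ell$.

Suppose that $u+v\leq N$, and take $\ell:=\max\{1,\lfloor(u+v)/2\rfloor\}$. If $u>0$ or $v=1$, the distances are exactly the factors of $\Pi_\ell$. Otherwise $u=0$ and $v\in\{2\ell,2\ell+1\}$, and the distances are the factors of $\Pi_\ell$ with some factors $\ell$ possibly replaced by $\ell+1$. This happens at most once if $v<N$, while $\ell=\lfloor N/2\rfloor$ if $v=N$. In all cases $D\leq\theta_{p,N}\Pi_\ell$.
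\end{proof}

We define $\mulo_\ell:=\inf_{F\in\calF_\ell}\|\partial^{p+1}F\|$. We let $\muup_\ell$ be the same infimum over those $F\in\calF_\ell$ that are supported in $[\ell-p^2,\ell+p^2]$. This localization keeps the following estimate free of powers of $N$. As in \cite{deBoor:1990}, we exploit that the worst coefficient vector alternates in sign.

\begin{proposition}\label{pro:reduction}
For $N\geq2$ we have
\begin{equation*}
(p+2)^{-3/2}\max_{\ell\leq N/2}\frac{\mulo_\ell\Pi_\ell}{p!}
\;\leq\;\lambda_{p,N}^{-1/2}\;\leq\;
Cp^{3/2}\,\theta_{p,N}\max_{\ell\leq N/2}\frac{\muup_\ell\Pi_\ell}{p!}.
\end{equation*}
\end{proposition}
\begin{proof}
Let $s=\sum_jc_jB_j$ be the Riesz representer of $J_\ell$. By Lemma~\ref{lem:dual} we have $\|s\|\geq\mulo_\ell$, and by Lemma~\ref{lem:jumps},
\begin{equation*}
\|s\|^2=J_\ell s\leq\sqrt{p+2}\,\frac{(p+1)!}{\Pi_\ell}\,|\bc|.
\end{equation*}
Since $|\bc|\leq\lambda_{p,N}^{-1/2}\|s\|$, the first inequality follows.

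All minors of B-spline collocation matrices, with ordered points, are nonnegative \cite{deBoor:1976b}. By the composition formula the same holds for $M$, and so the entries $(-1)^{i+j}(M^{-1})_{ij}$ are nonnegative. The Perron--Frobenius theorem provides an eigenvector $\bc$ for $\lambda_{p,N}$ with $(-1)^jc_j\geq0$. After a reflection if necessary, the B-splines whose supports have midpoint at most $N/2$ carry at least half of $|\bc|^2$. Let $s:=\sum_jc_jB_j$. The terms of $J_\ell s=\sum_jc_jJ_\ell B_j$ all have the same sign. Therefore, for each of these B-splines and the corresponding $\ell$ in Lemma~\ref{lem:jumps}, \eqref{eq:dual} gives
\begin{equation*}
|c_j|\leq\frac{|J_\ell s|}{|J_\ell B_j|}\leq\theta_{p,N}\,\frac{\muup_\ell\Pi_\ell}{p!}\,\|s\|_{L^2([\ell-p^2,\ell+p^2]\cap[0,N])}.
\end{equation*}
Each $\ell$ is used for at most $p+2$ indices $j$, and each point lies in at most $2p^2+1$ of the intervals. Squaring and summing proves the second inequality.
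\end{proof}

Finally, Stirling's formula shows that if $\ell/p\to z\in(0,\infty]$, then
\begin{equation}\label{eq:psi}
\frac1p\log\frac{\Pi_\ell}{p!}\to\psi(z):=\begin{cases}
\log z+1-2z, & 0<z\leq1/2,\\
-\log2, & 1/2\leq z\leq\infty.
\end{cases}
\end{equation}

\section{The potential and the growth factor}\label{sec:potential}
The weight that governs $\mulo_\ell$ and $\muup_\ell$ is $w(t):=\pi+|t|$. In this section we write down the associated extremal potential. It has the form suggested by the method of balayage with a Mhaskar--Rakhmanov--Saff parameter \cite{Saff:1997}, but we verify directly all the properties that we need.

\subsection{The potential}
Consider the average
\begin{equation*}
\langle\phi\rangle:=\int_0^\infty\phi(u)\,\frac{2\,du}{\pi^2+u^2}.
\end{equation*}
We have $\langle1\rangle=1$ and, by the Poisson formula, $\langle\log|u+\ii t|\rangle=\log w(t)$ for real $t$. For $a>0$ we set $r:=\sqrt{a^2+u^2}$ and
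\begin{equation}\label{eq:b}
b:=\langle1/r\rangle=\frac2\pi\int_0^{\pi/2}\frac{d\vartheta}{a+\pi\cos\vartheta}.
\end{equation}
For $a<\pi$ both integrals equal $2\arcosh(\pi/a)/(\pi\sqrt{\pi^2-a^2})$, and so they agree for all $a>0$ by analyticity. The map $a\mapsto b$ is a decreasing bijection of $(0,\infty)$, and we denote its inverse by $a(b)$.

Throughout, $\sigma=\xi+\ii t$ is a complex variable. On $\Omega:=\CC\setminus\{\ii t:|t|\geq a\}$ let $\eta:=\sqrt{a^2+\sigma^2}$ be the branch with positive real part, and note that $\re\eta\geq|\xi|$. We define
\begin{equation}\label{eq:W}
W_b(\sigma):=\langle\log|\eta+r|\rangle-b\re(\eta-\sigma).
\end{equation}
This function is harmonic in $\Omega$ and extends continuously to $\CC$. It is even in $t$, and $W_b(\sigma)-b\xi$ is even in $\xi$.

\begin{lemma}\label{lem:W}
Let $0<b<\infty$. Then, $W_b(\ii t)=\log w(t)$ for $|t|\geq a$. The function $W_b$ is nondecreasing in $\xi$, and for all $\sigma\in\CC$,
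\begin{equation}\label{eq:Wlower}
W_b(\sigma)\geq W_b(\xi),\qquad W_b(\sigma)\geq\log w(t)-b(|\xi|-\xi).
\end{equation}
On the real half-line $[0,\infty)$, the derivative $W_b'$ has the range $(0,b]$.
\end{lemma}
\begin{proof}
Let $\sigma=\ii t$. If $|t|\geq a$, then $\eta$ is imaginary and $|\eta+r|=|u+\ii t|$, which gives the first claim. If $|t|<a$, then $0<\eta<r$ and $r^2-\eta^2=u^2+t^2$, so that
\begin{equation*}
W_b(\ii t)-\log w(t)=\langle\artanh(\eta/r)-\eta/r\rangle\geq0.
\end{equation*}
Differentiating \eqref{eq:W} in $\Omega$, we find
\begin{equation*}
(\partial_\xi-\ii\partial_t)W_b=\left\langle\frac1r\left(1-\frac{\sigma}{\eta+r}\right)\right\rangle.
\end{equation*}
Since $|\eta+r|^2\geq|\eta|^2+r^2\geq|\sigma|^2$, we have $\partial_\xi W_b\geq0$. In the open first quadrant, $0\leq\arg(\eta+r)\leq\arg\eta\leq\arg\sigma$, and so $\partial_tW_b\geq0$ there. These facts and the symmetries of $W_b$ imply \eqref{eq:Wlower}. For real $\sigma\geq0$ the derivative lies in $(0,b]$, equals $b$ at the origin, and tends to $0$ at infinity.
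\end{proof}

\begin{lemma}\label{lem:Riesz}
Let $0<b<\infty$. There is a continuous, strictly increasing and unbounded function $\nu$ on $[a,\infty)$, with $\nu(a)=0$ and $\nu(\tau)\leq b\tau/\pi$, such that
\begin{equation*}
\int_a^\infty\log\left|1+\frac{\sigma^2}{\tau^2}\right|d\nu(\tau)=b\xi-W_b(\sigma)+W_b(0),\quad\sigma\in\Omega.
\end{equation*}
\end{lemma}
\begin{proof}
For $\eta\geq0$ and $r>0$ we have
\begin{equation*}
\frac\eta r-\log\left(1+\frac\eta r\right)=\frac1\pi\int_0^\infty\log\left(1+\frac{\eta^2}{\omega^2}\right)\frac{\omega^2\,d\omega}{r(r^2+\omega^2)},
\end{equation*}
because both sides vanish at $\eta=0$ and have the derivative $\eta/(r(r+\eta))$. The identity extends analytically to $\re\eta>0$. We subtract the same identity for $\eta=a$, take real parts, average, and substitute $\tau^2=a^2+\omega^2$. This proves the claim, with
\begin{equation*}
\nu(\tau):=\frac1\pi\int_0^{\sqrt{\tau^2-a^2}}\left\langle\frac{\omega^2}{r(r^2+\omega^2)}\right\rangle d\omega.\qedhere
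\end{equation*}
\end{proof}

Now let $\xi\geq0$ be real. As $b\to\infty$ we have $a\to0$ and $0\leq b(\eta-\xi)\leq\langle a/r\rangle\to0$. Hence, $W_b(\xi)$ converges to
\begin{equation}\label{eq:Winfty}
W_\infty(\xi):=\langle\log(\xi+u)\rangle=\log\pi+\int_0^\xi\frac{x+2\log(\pi/x)}{\pi^2+x^2}\,dx.
\end{equation}
The derivative of $\langle\log(\eta+r)\rangle$ with respect to $a$ is $\langle a/(\eta r)\rangle=b\,\partial_a\eta$. It follows that $\partial_bW_b(\xi)=-(\eta-\xi)$, and so, for $0<b<b'\leq\infty$,
\begin{equation}\label{eq:Wb}
0\leq W_b(\xi)-W_{b'}(\xi)\leq W_b(0)-W_{b'}(0)=\int_b^{b'}a(x)\,dx.
\end{equation}

\subsection{The growth factor}
We set $\gamma(0):=\log2$ and, for $0<\beta\leq\infty$,
\begin{equation}\label{eq:gamma}
\gamma(\beta):=\sup\bigl\{W_{\beta/2}(\xi)-\xi z+\psi(z)\;:\;\xi\geq0,\ 0<z\leq\beta/2,\ z<\infty\bigr\}.
\end{equation}
The growth factor is $\Gamma(\beta):=e^{2\gamma(\beta)}$. Since $\psi$ is constant beyond $1/2$, it suffices to consider $z\leq1/2$ in \eqref{eq:gamma}.

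\begin{proposition}\label{pro:Gamma}
The function $\Gamma$ is continuous and nonincreasing on $[0,\infty]$. We have
\begin{equation}\label{eq:Gammainfty}
\Gamma(\infty)=\frac{\pi^2+\xi_*^2}{(2+\xi_*)^2}\exp\left(\frac4\pi\int_0^{\xi_*/\pi}\frac{\log(1/x)}{1+x^2}\,dx\right)=2.8699\ldots,
\end{equation}
where $\xi_*=0.5822\ldots$ is the unique positive solution of $2\xi+2(\xi+2)\log(\pi/\xi)=\pi^2$. Furthermore,
\begin{equation}\label{eq:beats}
\Gamma(\beta)>4\,(e/4)^{\min\{\beta,1\}},\quad0<\beta\leq\infty.
\end{equation}
\end{proposition}
\begin{proof}
For $0<b\leq1/2$ define
\begin{equation*}
g(b):=W_b(0)+\psi(b)=\langle\log(1+r/a)\rangle+\log(ab)-ab+1-2b,
\end{equation*}
so that $g(b)\leq\gamma(2b)$. As $b\to0$ we have $a\to\infty$ and $ab\to1$, and hence $g(b)\to\log2$. By \eqref{eq:Wb}, $g'(b)=1/b-a-2$. Jensen's inequality applied to the second integral in \eqref{eq:b} gives $b\geq1/(a+2)$, and the Cauchy--Schwarz inequality gives $-db/da\geq b^2$. The first fact shows that $g$ is nonincreasing. The second shows that $1/b-a$ is nondecreasing in $a$, so $g$ is concave.

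If $z\leq\min\{b',1/2\}$ and $\xi\geq0$, then \eqref{eq:Wb} and the bound $W_z'\leq z$ imply
\begin{equation}\label{eq:g}
W_{b'}(\xi)-\xi z+\psi(z)\leq W_z(\xi)-\xi z+\psi(z)\leq g(z)\leq\log2.
\end{equation}
Thus $\gamma\leq\log2$, and $\gamma$ is continuous at $0$. Let $b<b'$. For $z\leq b$, the left-hand side of \eqref{eq:g} is at most $\gamma(2b)$ by \eqref{eq:Wb}. For $z>b$ it is at most $g(z)\leq g(b)\leq\gamma(2b)$. Using \eqref{eq:Wb} once more, we get $0\leq\gamma(2b)-\gamma(2b')\leq\int_b^{b'}a(x)\,dx$. This proves monotonicity and continuity.

For $\beta=\infty$, the best $z$ in \eqref{eq:gamma} is $1/(2+\xi)$, and so
\begin{equation*}
\gamma(\infty)=\sup_{\xi\geq0}\bigl\{W_\infty(\xi)-\log(2+\xi)\bigr\}.
\end{equation*}
By \eqref{eq:Winfty}, the derivative of this expression has the sign of $2\xi+2(\xi+2)\log(\pi/\xi)-\pi^2$. The latter decreases from $+\infty$ to $-\infty$, since its derivative is $2\log(\pi/\xi)-4/\xi<0$. This gives the formula in \eqref{eq:Gammainfty}. The numerical value follows from the alternating series
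\begin{equation*}
\int_0^y\frac{\log(1/x)}{1+x^2}\,dx=\sum_{l\geq0}(-1)^ly^{2l+1}\left(\frac{\log(1/y)}{2l+1}+\frac1{(2l+1)^2}\right),\quad0<y<1,
\end{equation*}
of which four terms suffice at $y=\xi_*/\pi$.

Since $\Gamma(\infty)>e$, \eqref{eq:beats} holds for $\beta\geq1$. For $b\geq1/2$ we have $a<\pi$, and the closed form of \eqref{eq:b} gives $a(b)\geq\pi e^{-\pi^2b/2}$. Hence, by \eqref{eq:Wb},
\begin{equation*}
g(1/2)\geq\log\frac\pi2+\frac2\pi e^{-\pi^2/4}=0.505\ldots>\frac12.
\end{equation*}
For $0<\beta\leq1$, concavity now yields $\gamma(\beta)\geq g(\beta/2)>(1-\beta)\log2+\beta/2$, which is \eqref{eq:beats}.
\end{proof}

\section{Estimates for the jump functionals}\label{sec:estimates}
For a compactly supported function $G$ we write $\calL G(\sigma):=\int G(x)e^{-\sigma x}dx$, and we denote the Fourier transform by $\widehat G(t)=\calL G(\ii t)$. If $G$ is also continuous, then Fourier inversion gives
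\begin{equation}\label{eq:inversion}
|G(x)|\leq\frac{e^{\xi x}}{2\pi}\int_\RR|\calL G(\xi+\ii t)|\,dt,\quad x,\xi\in\RR.
\end{equation}

\subsection{The lower bound}
A function that vanishes at the integers can be divided by $\sin\pi x$. The quotient at frequency $t$ only involves frequencies of modulus at least $\pi+|t|$ in the original function. This is where the weight $w$ comes from.

\begin{lemma}\label{lem:lower}
Let $1\leq\ell\leq N/2$ and $b:=N/(2p)$. Then, for every $\xi\geq0$,
\begin{equation*}
\mulo_\ell\geq C^{-1}p^{-3/2}\exp\bigl((p-2)W_b(\xi)-\xi\ell\bigr),
\end{equation*}
with an absolute constant $C$.
\end{lemma}
\begin{proof}
Let $F\in\calF_\ell$ and define
\begin{equation*}
\chi(x):=\frac{4p^2}{x-\ell}\sin^2\left(\frac{x-\ell}{2p}\right),\qquad H:=\chi F,\qquad G(x):=\frac{H(x)}{\sin\pi x}.
\end{equation*}
The function $H$ is continuously differentiable and vanishes at all integers, and $H'(\ell)=1$. Therefore $G$ is continuous, it is supported in $[0,N]$, and $|G(\ell)|=1/\pi$.

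We have $\|\chi\|\leq Cp^{3/2}$, and the Fourier transform of $\chi$ is supported in $[-1/p,1/p]$. The Cauchy--Schwarz inequality, applied to $2\pi\widehat H=\widehat\chi*\widehat F$, gives
\begin{equation*}
|\widehat H(t)|\leq\frac{\|\chi\|\,\|\partial^{p+1}F\|}{(t-1/p)^{p+1}}\leq Cp^{3/2}\|\partial^{p+1}F\|\,t^{-p-1},\quad t\geq\pi.
\end{equation*}
From $2\ii\widehat H(t)=\widehat G(t-\pi)-\widehat G(t+\pi)$ and the Riemann--Lebesgue lemma we obtain
\begin{equation*}
\widehat G(t)=2\ii\sum_{l\geq0}\widehat H(t+\pi+2\pi l).
\end{equation*}
We use this identity for $t\geq0$. Since $G$ is real, it follows that
\begin{equation*}
|\widehat G(t)|\leq E\,w(t)^{-p},\quad t\in\RR,\qquad\text{where }E:=Cp^{3/2}\|\partial^{p+1}F\|.
\end{equation*}

The function $U:=\log|\calL G|+pW_b$ is subharmonic in $\Omega$, and $U\leq\log E$ on $\partial\Omega$ by Lemma~\ref{lem:W}. Moreover, $|\calL G(\sigma)|\leq\|G\|_{L^1}e^{pb(|\xi|-\xi)}$ and $\re\eta\geq|\xi|$, so \eqref{eq:W} shows that $U$ grows at most like a multiple of $\log(2+|\sigma|)$. We apply the maximum principle to $U-\epsilon\re\sqrt{1+\eta}$, which tends to $-\infty$ at infinity, and let $\epsilon\to0$. This gives $U\leq\log E$ in $\Omega$. By \eqref{eq:Wlower}, for $\xi\geq0$,
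\begin{equation*}
|\calL G(\xi+\ii t)|\leq Ee^{-(p-2)W_b(\xi)}w(t)^{-2}.
\end{equation*}
It remains to insert this into \eqref{eq:inversion} with $x=\ell$.
\end{proof}

\subsection{The upper bound}
We first construct functions whose transforms are close to $e^{-mW_b}$. To do so we replace the measure $m\,d\nu$ by point masses, a technique from the theory of multipliers; see \cite[Chapter~X]{Koosis:1992}.

\begin{lemma}\label{lem:G}
Let $0<b<\infty$ and let $m\geq4$ be an integer. There is a real continuous function $G_m$, supported in $[0,2mb]$, such that
\begin{alignat}{2}
|\calL G_m(\sigma)|&\leq e^b(1+m|t|)\,e^{-mW_b(\sigma)},\qquad&&\sigma\in\CC,\label{eq:Gupper}\\
\calL G_m(\xi)&\geq(1+\xi^2/a^2)^{-1}e^{-mW_b(\xi)},&&\xi\in\RR.\label{eq:Glower}
\end{alignat}
\end{lemma}
\begin{proof}
With $\nu$ as in Lemma~\ref{lem:Riesz}, define $\tau_l$ by $m\nu(\tau_l)=l$ for $l\geq1$. Since $\tau_l\geq\pi l/(mb)$, the product $f(\sigma):=\prod_{l\geq1}(1+\sigma^2/\tau_l^2)$ is an even entire function. Let $\xi>0$ and $\phi(\tau):=\log|1+\sigma^2/\tau^2|$. Integration by parts gives
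\begin{equation*}
\log|f(\sigma)|-m\bigl(b\xi-W_b(\sigma)+W_b(0)\bigr)=\int_a^\infty\bigl(m\nu-\lfloor m\nu\rfloor\bigr)\,d\phi.
\end{equation*}
Observe that $e^{2\phi}$ is a convex quadratic in $\tau^{-2}$. If $|t|\leq\xi$, then $\phi$ decreases to $0$. Otherwise, on $(0,\infty)$, it decreases to a minimum and then increases to $0$, and this minimum is
\begin{equation*}
\log\frac{|\im\sigma^2|}{|\sigma|^2}\geq\log\frac\xi{|t|}.
\end{equation*}
So the integral is always at most $\log(1+|t|/\xi)$. For $t=0$ it is at least $-\phi(a)$.

All zeros of $f$ are imaginary, so $|f(\sigma)|\leq|f(\sigma+1/m)|$ for $\xi\geq0$. Since $W_b$ is nondecreasing in $\xi$, we conclude that $e^{-mb\sigma-mW_b(0)}f(\sigma)$ satisfies the bounds \eqref{eq:Gupper} and \eqref{eq:Glower} for $\xi\geq0$. They hold for $\xi<0$ by symmetry. In view of \eqref{eq:Wlower}, $f$ has exponential type at most $mb$, and it is integrable and bounded on the imaginary axis. The Paley--Wiener theorem now provides $G_m$.
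\end{proof}

In the next two proofs we multiply by $S(x):=\sin(\pi(x-\ell))/(\pi(x-\ell))$. This function equals $1$ at $\ell$ and vanishes at the other integers. It has norm $1$, and its Fourier transform is supported in $[-\pi,\pi]$.

\begin{lemma}\label{lem:upper}
Let $p\to\infty$, $\ell/p\to z$ and $(N-\ell)/p\to z'$, where $0<z\leq z'\leq\infty$. Suppose that $0<y\leq b<\infty$, $y<z$ and $2b-y<z'$. Then,
\begin{equation*}
\limsup\frac1p\log\muup_\ell\leq\sup_{\xi\geq0}\{W_b(\xi)-\xi y\}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $m:=p+4$. In this proof the constants may depend on $b$, $y$ and the parameters chosen below. From \eqref{eq:Wlower}, \eqref{eq:inversion} and \eqref{eq:Gupper} we get, for each fixed $\xi\in\RR$,
\begin{equation}\label{eq:Gpoint}
|G_m(x)|\leq Cm\,e^{\xi x-mW_b(\xi)},\quad x\in\RR.
\end{equation}
By Lemma~\ref{lem:W} there is $\xi_0\geq0$ with $W_b'(\xi_0)=y$. Fix $\delta>0$ such that $y+\delta<z$ and $2b-y+\delta<z'$. Then fix $\epsilon>0$ so small that $W_b(\xi_0\pm\epsilon)\geq W_b(\xi_0)\pm\epsilon y-\epsilon\delta/2$. We use \eqref{eq:Gpoint} with $\xi_0+\epsilon$ for $x\leq m(y-\delta)$, and with $\xi_0-\epsilon$ for $x\geq m(y+\delta)$. In both cases,
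\begin{equation*}
|G_m(x)|e^{-\xi_0x}\leq Cm\,e^{-m\epsilon\delta/2}e^{-mW_b(\xi_0)}.
\end{equation*}
The support of $G_m$ has length at most $2mb$, so by \eqref{eq:Glower} these points contribute a vanishing fraction of $\calL G_m(\xi_0)$. Hence, for large $m$, there is $x_m$ with
\begin{equation*}
|x_m-my|\leq m\delta,\qquad|G_m(x_m)|\geq(Cm)^{-1}e^{\xi_0x_m-mW_b(\xi_0)}.
\end{equation*}

Set $F(x):=S(x)\,G_m(x-\ell+x_m)/G_m(x_m)$. By the choice of $\delta$, its support lies in $[0,N]\cap[\ell-p^2,\ell+p^2]$ for large $p$. We write $G_m$ as a Fourier integral and use that $\|\partial^{p+1}(e^{\ii t\,\cdot}S)\|\leq w(t)^{p+1}$. Together with \eqref{eq:Wlower} and \eqref{eq:Gupper}, Minkowski's inequality gives
\begin{equation*}
\|\partial^{p+1}F\|\leq\frac1{2\pi|G_m(x_m)|}\int_\RR|\widehat G_m(t)|\,w(t)^{p+1}dt\leq\frac{Cm}{|G_m(x_m)|}.
\end{equation*}
Thus $F\in\calF_\ell$, and the upper limit is at most $W_b(\xi_0)-\xi_0y+\xi_0\delta$. We let $\delta\to0$.
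\end{proof}

The knots very close to the boundary are not covered by Lemma~\ref{lem:upper}. For them a polynomial construction is enough.

\begin{lemma}\label{lem:boundary}
Let $p\to\infty$, $\ell/p\to0$ and $N/p\to\beta\in(0,\infty]$. Then,
\begin{equation*}
\limsup\frac1p\log\frac{\muup_\ell\Pi_\ell}{p!}\leq0.
\end{equation*}
\end{lemma}
\begin{proof}
Let $k:=p+1$ and $L:=\epsilon p$, with $0<\epsilon<\beta$ fixed. Define
\begin{equation*}
G(x):=\left(\frac{x(L-x)}{\ell(L-\ell)}\right)^k,\quad x\in[0,L],
\end{equation*}
and extend it by zero. For large $p$, the function $F:=SG$ is admissible for $\muup_\ell$. By Rodrigues' formula for the Legendre polynomials, $|\partial^kG|\leq D:=k!\,\ell^{-k}(1-\ell/L)^{-k}$. Integration gives $|\partial^{k-q}G|\leq DL^q/q!$, and so
\begin{equation*}
\|\partial^kF\|\leq D\sum_{q=0}^k\binom kq\frac{(\pi L)^q}{q!}\leq De^{2\sqrt{\pi kL}}.
\end{equation*}
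Since $\Pi_\ell\leq\ell^k$, the upper limit is at most $2\sqrt{\pi\epsilon}$, and $\epsilon$ is arbitrary.
\end{proof}

\section{Condition numbers}\label{sec:cond}

\subsection{The univariate mass matrix}
We need one more ingredient for meshes with few elements. The theorem of Scherer and Shadrin \cite{Scherer:1999} states that, for B-splines of order $k=p+1$ on any knot sequence,
\begin{equation}\label{eq:SS}
\sum_j\frac{t_{j+k}-t_j}k\,c_j^2\leq k^24^k\,\Bigl\|\sum_jc_jB_j\Bigr\|^2.
\end{equation}

\begin{lemma}\label{lem:coarse}
If $p\to\infty$ and $N/p\to0$, then $\lambda_{p,N}^{-1/p}\to4$.
\end{lemma}
\begin{proof}
By \eqref{eq:SS}, $\lambda_{p,N}^{-1}\leq k^34^k$. For the converse, let $s=\sum_jc_jB_j$ be the Legendre polynomial of degree $p$ on $[0,N]$. Then $\|s\|\leq\sqrt N$, and the Bernstein coefficients of $s$ are the coefficients of $(\zeta-1)^p$. Each $c_j$ is the value of the polar form of $s$ at $t_{j+1},\ldots,t_{j+p}$; see \cite{Ramshaw:1989}. Consider those $j$ for which these arguments include all of $1,\ldots,N-1$. The polar form is affine in each argument, and the mesh is symmetric. Therefore, these $c_j$ are the coefficients of $\zeta^{N-1},\ldots,\zeta^p$ in
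\begin{equation*}
R(\zeta):=(\zeta-1)^p\prod_{l=1}^{N-1}\left(1-\frac lN+\frac lN\zeta\right).
\end{equation*}
The remaining coefficients of $R$ are at most $\binom pN=e^{o(p)}$ in modulus. At $\zeta=e^{\ii\vartheta}$, with $\cos(\vartheta/2)=\epsilon\in(0,1)$, we have $|R(\zeta)|\geq2^p(1-\epsilon^2)^{p/2}\epsilon^{N-1}$. As $\epsilon$ is arbitrary, $|\bc|\geq2^pe^{-o(p)}$.
\end{proof}

\begin{theorem}\label{thm:mass}
Let $\Gamma=e^{2\gamma}$ be defined by \eqref{eq:gamma}. Then,
\begin{equation*}
\lim_{p\to\infty}\ \sup_{N\geq1}\left|\frac1p\log\kappa(M)-\log\Gamma(N/p)\right|=0,
\end{equation*}
and the same holds with $\lambda_{p,N}^{-1}$ in place of $\kappa(M)$.
\end{theorem}
\begin{proof}
We use \eqref{eq:kappa} and the continuity of $\gamma$ on the compact interval $[0,\infty]$. It then suffices to prove that $\frac1p\log\lambda_{p,N}^{-1/2}\to\gamma(\beta)$ along every sequence with $p\to\infty$ and $N/p\to\beta$. The case $\beta=0$ is Lemma~\ref{lem:coarse}, so we assume that $\beta>0$. Then $\theta_{p,N}=e^{o(p)}$.

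Let $(\xi,z)$ be admissible in \eqref{eq:gamma}, and choose $\ell\leq N/2$ with $\ell/p\to z$. Proposition~\ref{pro:reduction} and Lemma~\ref{lem:lower}, together with \eqref{eq:psi} and \eqref{eq:Wb}, give
\begin{equation*}
\liminf\frac1p\log\lambda_{p,N}^{-1/2}\geq W_{\beta/2}(\xi)-\xi z+\psi(z).
\end{equation*}
Taking the supremum, the lower limit is at least $\gamma(\beta)$.

For the upper limit, let $\ell\leq N/2$ maximize $\muup_\ell\Pi_\ell$. By Proposition~\ref{pro:reduction} we must show that $\limsup\frac1p\log(\muup_\ell\Pi_\ell/p!)\leq\gamma(\beta)$. Passing to a subsequence, we may assume that $\ell/p\to z$ and $(N-\ell)/p\to z'$, where $z\leq z'$ and $z+z'=\beta$. If $z=0$, the claim follows from Lemma~\ref{lem:boundary}, since $\gamma(\beta)>0$. If $z>0$, we take $0<\rho<1$ and set
\begin{equation*}
(y,b):=\begin{cases}
(\rho z,\ \rho\beta/2), & \beta<\infty,\\
(\rho\min\{z,1\},\ 1/(1-\rho)), & \beta=\infty.
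\end{cases}
\end{equation*}
These values satisfy the assumptions of Lemma~\ref{lem:upper}. By \eqref{eq:psi} and \eqref{eq:gamma}, the upper limit is at most $\gamma(2b)+\psi(z)-\psi(y)$. This tends to $\gamma(\beta)$ as $\rho\to1$.
\end{proof}

\subsection{Tensor-product mass and stiffness matrices}
Fix $d\geq1$ and consider the tensor-product B-splines on $[0,N]^d$. Their mass matrix $M_d$ is the Kronecker product of $d$ copies of $M$. Let $A_d$ be the matrix of the form $(\nabla u,\nabla v)$ on the B-splines that vanish on the boundary, that is, on those with all indices in $\{2,\ldots,n-1\}$.

\begin{theorem}\label{thm:multi}
As $p\to\infty$, uniformly in $N\geq1$, we have
\begin{align*}
\log\kappa(M_d)&=dp\log\Gamma(N/p)+o(p),\\
\log\kappa(A_d)&=\max\bigl\{2\log N,\ dp\log\Gamma(N/p)\bigr\}+o(p).
\end{align*}
\end{theorem}
\begin{proof}
The first claim follows from $\kappa(M_d)=\kappa(M)^d$. Below, $C$ may depend on $d$. We use the standard polynomial inequalities $\|\partial s\|\leq Cp^2\|s\|$ and $|s(0)|,|s(N)|\leq(p+1)\|s\|$ for $s\in\calS$. We also use the differentiation formula
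\begin{equation}\label{eq:diff}
\partial\sum_{j=1}^nc_jB_j=\sum_{j=2}^n\frac{p\,(c_j-c_{j-1})}{t_{j+p}-t_j}\,\widetilde B_{j-1},\qquad1\leq t_{j+p}-t_j\leq p,
\end{equation}
where the $\widetilde B_j$ are the B-splines of degree $p-1$ on the same mesh.

The largest eigenvalue of $A_d$ is at most $Cp^4$. For $1<j<n$, the Cauchy--Schwarz and Poincar\'e inequalities on the support of $B_j$ give $\|B_j\|\geq(p+1)^{-1}$ and $\|\partial B_j\|\geq(p+1)^{-2}$. So the diagonal entries of $A_d$, and hence its largest eigenvalue, are at least $p^{-C}$. It remains to estimate the smallest eigenvalue $\Lambda$ of $A_d$.

For an upper bound we test with tensor powers of two univariate splines. The first has the coefficients $c_j=\min\{j-1,n-j\}$. Then $|\bc|^2\geq n^3/C$, and $|\partial s|\leq p$ by \eqref{eq:diff}, which gives $\Lambda\leq Cp^2N^{-2}$. The second comes from a unit eigenvector of $M$ for $\lambda_{p,N}$, in which we replace the entries $c_1=s(0)$ and $c_n=s(N)$ by zero. These entries are at most $(p+1)\lambda_{p,N}^{1/2}$, which is exponentially small by Theorem~\ref{thm:mass}. For large $p$ the new vector has norm at least $1/2$, and the new spline has norm at most $(2p+3)\lambda_{p,N}^{1/2}$. Hence, $\Lambda\leq p^C\lambda_{p,N}^d$.

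For a lower bound, let $s$ be a tensor-product spline that vanishes on the boundary. Let $\bc$ be its array of coefficients, and $\Delta\bc$ the collection of all differences of adjacent coefficients. By \eqref{eq:diff},
\begin{equation*}
|\Delta\bc|^2\leq\lambda_{p-1,N}^{-1}\lambda_{p,N}^{1-d}\,\|\nabla s\|^2.
\end{equation*}
On each element, $s$ is a convex combination of a block of $(p+1)^d$ coefficients. Each of them differs from $s$ by at most $dp$ times the largest difference within the block. Each difference belongs to at most $(p+1)^d$ blocks, so summing over the elements gives $|\bc|^2\leq p^C(\|s\|^2+|\Delta\bc|^2)$. Since $\|s\|\leq N\|\nabla s\|$, we arrive at
\begin{equation*}
\Lambda^{-1}\leq p^C\bigl(N^2+\lambda_{p-1,N}^{-1}\lambda_{p,N}^{1-d}\bigr).
\end{equation*}
The result follows from Theorem~\ref{thm:mass} and the continuity of $\Gamma$.
\end{proof}

\begin{remark}
A fixed bi-Lipschitz geometry map changes the quadratic forms of $M_d$ and $A_d$ only by bounded factors. The same is true for a density and a symmetric diffusion coefficient that are bounded and uniformly positive. Theorem~\ref{thm:multi} therefore holds unchanged for such problems on a single patch.
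\end{remark}

\begin{remark}
No rescaling of the B-splines improves the rate. Indeed, the diagonal entries of both matrices lie between $p^{-C}$ and $p^C$, so scaling to a unit diagonal leaves the rate unchanged. By a theorem of van der Sluis \cite{Sluis:1969}, for a symmetric positive definite matrix this scaling is optimal among all diagonal ones, up to a factor equal to the maximal number of nonzeros in a row. Here this number is at most $(2p+1)^d$.
\end{remark}

\subsection{Comparison with other estimates}\label{sec:comparison}
When $N/p\to\beta$, the conjectured law \eqref{eq:conj} predicts the growth factor $4(e/4)^{\min\{\beta,1\}}$. By \eqref{eq:beats} and Theorem~\ref{thm:multi}, the true factor is strictly larger for every $0<\beta\leq\infty$. The two agree only at $\beta=0$, the one regime in which the base $4$ of \eqref{eq:SS} is needed to describe both. For the stiffness matrix, the term $h^{-2}$ takes over at $h=\Gamma(\infty)^{-dp/2}e^{o(p)}$.

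\begin{example}
Let $hp\to0$. The lower bound from the symbol, the conjectured value, the true value of $\lim\kappa(M)^{1/p}$, and the upper bound from \eqref{eq:SS} are, in this order,
\begin{equation*}
\pi^2/4=2.4674\ldots,\qquad e=2.7182\ldots,\qquad\Gamma(\infty)=2.8699\ldots,\qquad4.
\end{equation*}
The two middle values differ by less than $6\%$. Such a difference is hard to tell from an algebraic factor in computations with moderate degrees.
\end{example}

\begin{remark}
The value $\pi^2/4$ is obtained by taking $\xi=0$ in \eqref{eq:gamma} for $\beta=\infty$, and corresponds to knots far from the boundary. The supremum is instead attained at $z=1/(2+\xi_*)=0.387\ldots$, which corresponds to a knot about $0.39\,p$ elements from the boundary. Thus, on fine meshes, the smallest eigenvalue of $M$ lies exponentially far below the minimum of the symbol. The multiple end knots determine the condition number, however many elements there are.
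\end{remark}

\section{Conclusions}\label{sec:conclusion}
We have determined the exponential growth of the condition numbers of isogeometric mass and stiffness matrices for maximally smooth splines on open uniform knot sequences. The result holds in every dimension and for every relation between the degree and the mesh size. It closes the gap between the bases $\pi^2/4$ and $4$, and replaces the conjectured law \eqref{eq:conj}.

Our asymptotics hold up to a factor $e^{o(p)}$. We expect this factor to be algebraic, but we have not proved this. We have also left aside intermediate smoothness and nonuniform meshes. The reduction to jump functionals does not depend on equal spacing, but the division by $\sin\pi x$ does, and a substitute for it would be needed on graded meshes.

\end{document}
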